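\documentclass{amsart}
\usepackage[a4paper,hmargin=30mm,vmargin=30mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ACAp}{\mathsf{ACA}_0^+}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\SAC}{\Sigma^1_1\text{-}\mathsf{AC}_0}
\newcommand{\wRFN}{\omega\mathsf{RFN}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tree}{\operatorname{tree}}
\newcommand{\cat}{{}^\frown}
\newcommand{\nil}{\langle\rangle}

\begin{document}

\title{Inverting $\omega$-model reflection by simulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ichikawa proved that every $\Pi^1_2$-sentence $\varphi$ implying $\ATR$ is equivalent over $\ACA$ to the $\omega$-model reflection principle for $\ACA+\eta$, where $\eta$ is a $\Pi^1_2$-sentence obtained primitive recursively from $\varphi$.
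We give a short proof from Kleene's normal form theorem and one arithmetical transfinite recursion.
Our sentence $\eta$ says that each tree searching for a solution of $\varphi$ simulates a tree searching for an $\omega$-model of $\eta$.
The proof uses no truth or provability predicates, no comparability of well-orderings, and no models of $\Sigma^1_1$-choice.
\end{abstract}

\maketitle

\section{Introduction}

In first-order arithmetic, the consistency operator can be inverted.
By the Friedman--Goldfarb--Harrington (FGH) theorem, a $\Pi_1$-sentence that implies $\mathrm{Con}(\mathsf{PA})$ over $\mathsf{PA}$ is equivalent over $\mathsf{PA}$ to $\mathrm{Con}(\mathsf{PA}+\psi)$ for some $\psi$; see Smory\'nski~\cite{Smo81} and Visser~\cite{Vis05}.

Ichikawa~\cite{Ich26} recently found a counterpart in second-order arithmetic.
There the role of consistency is played by $\wRFN(T)$, the assertion that each set belongs to some countable coded $\omega$-model of $T$.
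We give a simpler proof of this inversion theorem, at its original strength.

\begin{theorem}[{Ichikawa~\cite[Theorem~1.1]{Ich26}}]\label{thm:main}
From any $\Pi^1_2$-sentence $\varphi$ one can compute, primitive recursively, a $\Pi^1_2$-sentence $\eta_\varphi$ such that
\begin{enumerate}[label=(\roman*)]
\item $\ACA\vdash\wRFN(\ACA+\eta_\varphi)\to\varphi$;
\item $\ATR\vdash\varphi\to\wRFN(\ACA+\eta_\varphi)$.
\end{enumerate}
Consequently, if $\varphi$ implies $\ATR$ over $\ACA$, then $\ACA\vdash\varphi\leftrightarrow\wRFN(\ACA+\eta_\varphi)$.
\end{theorem}

The idea is as follows.
Write $\varphi$ as ``for every $X$, the tree $T_X$ has a path''.
We arrange that $\eta_\varphi$ says
\[
\text{for every $X$ there are a set $Y$ and a simulation of $K_Y$ in $T_X$,}
\]
where the tree $K_Y$ has a path exactly when $Y$ lies in an $\omega$-model of $\ACA+\eta_\varphi$.
A simulation is a relation between nodes that turns paths of the first tree into paths of the second.
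For~(i), an $\omega$-model of $\ACA+\eta_\varphi$ containing $X$ supplies both a simulation and, by its own existence, a path to which the simulation applies.
For~(ii), if $K_Y$ had no path, we could define the required simulations by recursion on $K_Y$, and this would produce the missing $\omega$-model.

The proof in~\cite[Sections~2 and~3]{Ich26} builds an $\omega$-provability predicate from a partial truth predicate and applies the diagonal lemma to a comparison of well-orderings.
It then needs an $\omega$-model in which every apparent well-ordering is comparable with a given true one.
This is derived from the theorem that $\ATR$ proves the existence of $\omega$-models of $\SAC$ (\cite[Lemma~7.5]{AS99}, \cite[Lemma~VIII.4.19]{Sim09}), whose usual proof involves jump hierarchies along ill-founded orderings.
We need none of these tools.
Simulations are required in one direction only, the model is defined outright by a recursion, and the self-reference comes from the normal form theorem itself.

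For $\varphi=\ATR$, Theorem~\ref{thm:main} answers a question of Hashimoto~\cite[Question~6.1]{Has24}, as explained in~\cite{Ich26}.
The other results of~\cite{Ich26}, on a rule form of reflection and on Veblen functions, are not treated here.

\subsection*{Historical remark}
We keep from~\cite{Ich26} the idea, modelled on the FGH theorem, of a sentence that compares the search for its own $\omega$-models with the search for solutions of $\varphi$.
According to that paper, Ichikawa and Yokoyama found the diagonal construction independently.
Comparing trees by order-preserving maps is classical in descriptive set theory, as is the fact that a well-founded tree maps into any ill-founded one (see~\cite[Section~2.E]{Kec95} and~\cite{For21}).
Simulations, in the sense going back to Milner~\cite{Mil71}, are the relational form of such maps.
Applying the code of an analytic set to itself is also classical; compare the proof of~\cite[Theorem~V.1.9]{Sim09}.
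Our contribution is the choice of $\eta_\varphi$ and the direct verification that it permits.

\section{Preliminaries}\label{sec:prelim}

Our reference for second-order arithmetic is Simpson~\cite{Sim09}, and we treat $\omega$-models as in~\cite{Ich26}.
A set $\M$ codes the $\omega$-model whose sets are its columns $(\M)_j$, and $X\in\M$ means that $X$ is one of these columns.
The formula $\M\models\psi$ is obtained from $\psi$ by letting the set quantifiers range over the columns.
Number quantifiers and free variables are left alone, so $\M\models\psi$ is arithmetical, and it is just $\psi$ when $\psi$ is arithmetical.
Fixing a finite axiomatization of $\ACA$, we put
\[
\wRFN(\ACA+\psi):\equiv\forall Y\exists\M\,(Y\in\M\land\M\models\ACA+\psi).
\]
An $\omega$-model closed under $\Sigma^0_1$-comprehension satisfies $\ACA$~\cite[Lemma~III.1.3]{Sim09}.
We count adjacent set quantifiers of the same kind as one, since they can be contracted with $\oplus$, both in $\ACA$ and in its $\omega$-models.

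A \emph{tree} is a set of finite sequences of numbers that contains the empty sequence $\nil$ and is closed under initial segments.
We write $f[k]$ for the first $k$ values of a function, a sequence or the characteristic function of a set.
A \emph{path} of a tree $T$ is a function $f$ with $f[k]\in T$ for all $k$.
Any two sets $C$ and $Z$ determine a tree
\[
\tree(C,Z):=\{s:\langle Z[k],s[k]\rangle\in C\text{ for all }k<|s|\}.
\]
We use two standard facts.

\begin{fact}[{Kleene normal form~\cite[Lemma~V.1.4]{Sim09}}]\label{fact:nf}
For each $\Sigma^1_1$-formula $\psi(Z)$ with no other free variables, there is a set $C$, defined by an arithmetical formula without parameters, such that
\[
\ACA\vdash\forall Z\,\bigl(\psi(Z)\leftrightarrow\tree(C,Z)\text{ has a path}\bigr).
\]
The definition of $C$ is obtained from $\psi$ primitive recursively, by Skolemization.
\end{fact}

We call $C$ a \emph{code} for $\psi$.
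A formula in two set variables is coded as a formula in their join.

\begin{fact}[{\cite[Lemma~V.1.3]{Sim09}}]\label{fact:kb}
$\ACA$ proves that a tree without a path is well-ordered by the Kleene--Brouwer ordering.
In this ordering each node comes after all its proper extensions.
\end{fact}

About $\ATR$ we need only its defining scheme~\cite[Section~V.2]{Sim09}: a sequence of sets may be defined by recursion along a well-ordering, if the set at each stage is given by a fixed arithmetical formula in terms of the stage, the earlier sets and parameters.

\section{Simulations and the fixed point}\label{sec:proof}

\begin{definition}
Let $S$ and $T$ be trees.
A \emph{simulation of $S$ in $T$} is a set $R\subseteq S\times T$ such that $(\nil,\nil)\in R$ and, for all $(s,t)\in R$,
\[
\forall a\,\bigl(s\cat a\in S\to\exists b\;(s\cat a,t\cat b)\in R\bigr).
\]
\end{definition}

This condition is arithmetical in $R$, $S$ and $T$.

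\begin{proposition}[$\ACA$]\label{prop:path}
If there is a simulation of $S$ in $T$ and $S$ has a path, then $T$ has a path.
\end{proposition}

\begin{proof}
Let $R$ be the simulation and $f$ a path of $S$.
Recursively, let $g(k)$ be the least $b$ with $(f[k+1],g[k]\cat b)\in R$.
By induction on $k$, the sequence $g[k]$ is defined and $(f[k],g[k])\in R$.
So $g$ is a path of $T$.
\end{proof}

In the next proposition, $X\mapsto T_X$ is any assignment of trees to sets for which the relation $t\in T_X$ is given by an arithmetical formula, possibly with parameters.

\begin{proposition}[$\ATR$]\label{prop:model}
Suppose that every $T_X$ has a path, and let $S$ be a tree without a path.
Then each set $Y$ belongs to an $\omega$-model $\M$ of $\ACA$ that contains, for every $X\in\M$, a simulation of $S$ in $T_X$.
\end{proposition}

\begin{proof}
We define sets $X_{n,e}$ and $R_{n,e}$ for all numbers $n,e$.
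Writing $B_n$ for the join of $Y$ and all the $X_{m,i}$ and $R_{m,i}$ with $m<n$, we require:
\begin{enumerate}[label=(\alph*)]
\item $X_{n,e}$ is the $e$-th set computably enumerable in $B_n$;
\item $(s,t)\in R_{n,e}$ if and only if $s\in S$, $t\in T_{X_{n,e}}$ and
$\forall a\,\bigl(s\cat a\in S\to\exists b\;(s\cat a,t\cat b)\in R_{n,e}\bigr)$.
\end{enumerate}
This is a single arithmetical transfinite recursion along $\mathbb N\times(\{*\}\cup S)$.
The stages are ordered lexicographically, with $*$ before the nodes of $S$ and the nodes in Kleene--Brouwer order; by Fact~\ref{fact:kb} this is a well-ordering.
Stage $(n,*)$ defines $X_{n,e}$ for all $e$ by~(a).
Stage $(n,s)$ decides whether $(s,t)\in R_{n,e}$ for all $e$ and $t$ by~(b), which refers only to the earlier stages $(n,*)$ and $(n,s\cat a)$.

Let $\M$ consist of the sets $X_{n,e}$.
By~(a), it contains $Y$ and every $R_{n,e}$.
Any finitely many of its sets are computable from a single $B_n$, so all sets $\Sigma^0_1$-definable from them belong to $\M$.
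Hence $\M\models\ACA$.

It remains to see that $R_{n,e}$ is a simulation of $S$ in $T_{X_{n,e}}$.
In view of~(b), we need only check that $(\nil,\nil)\in R_{n,e}$.
Take a path $g$ of $T_{X_{n,e}}$, not necessarily in $\M$.
We claim that $(s,g[|s|])\in R_{n,e}$ for every $s\in S$.
If the claim holds for all $s\cat a\in S$, then it holds for $s$, by~(b) with $b=g(|s|)$.
The claim is arithmetical in $R_{n,e}$ and $g$, so it follows by induction along the Kleene--Brouwer ordering.
Now take $s=\nil$.
\end{proof}

We turn to the fixed point.
Let $\varphi\equiv\forall X\psi(X)$ with $\psi$ a $\Sigma^1_1$-formula, let $C$ be a code for $\psi$, and put $T_X:=\tree(C,X)$.
Then $\ACA$ proves that $\varphi$ holds if and only if every $T_X$ has a path.
With a new set variable $P$, form the $\Pi^1_2$-formula
\[
\eta(P):\equiv\forall X\exists Y\exists R\,\bigl(R\text{ is a simulation of }\tree(P,P\oplus Y)\text{ in }T_X\bigr),
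\]
in which the two trees are replaced by their arithmetical definitions.
The formula
\begin{equation}\label{eq:search}
\exists\M\,\bigl(Y\in\M\land\M\models\ACA+\eta(P)\bigr)
\end{equation}
is $\Sigma^1_1$ in $P\oplus Y$, so it has a code $D$.
Put
\[
\eta_\varphi:\equiv\eta(D),\qquad K_Y:=\tree(D,D\oplus Y),
\]
where $\eta(D)$ results from substituting the definition of $D$ for $P$.
That definition is arithmetical and has no parameters.
Hence $\eta_\varphi$ is a $\Pi^1_2$-sentence, and the substitution commutes with relativization to $\M$.
Thus $\eta_\varphi$ says that for every $X$ there are $Y$ and a simulation of $K_Y$ in $T_X$.
Taking $P=D$ in the defining property of the code $D$, we get
\begin{equation}\label{eq:fixed}
\ACA\vdash\forall Y\,\bigl[K_Y\text{ has a path}\leftrightarrow\exists\M\,(Y\in\M\land\M\models\ACA+\eta_\varphi)\bigr].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
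The map $\varphi\mapsto\eta_\varphi$ is primitive recursive, as it consists of two applications of Fact~\ref{fact:nf}, a relativization and substitutions.

(i) Work in $\ACA+\wRFN(\ACA+\eta_\varphi)$.
Given $X$, take an $\omega$-model $\M$ of $\ACA+\eta_\varphi$ with $X\in\M$.
Then there are $Y,R\in\M$ such that $R$ is a simulation of $K_Y$ in $T_X$.
Since $Y\in\M$, the tree $K_Y$ has a path by~\eqref{eq:fixed}.
So $T_X$ has a path by Proposition~\ref{prop:path}.
This proves $\varphi$.

(ii) Work in $\ATR+\varphi$, and suppose that some $Y$ belongs to no $\omega$-model of $\ACA+\eta_\varphi$.
By~\eqref{eq:fixed}, $K_Y$ has no path.
Proposition~\ref{prop:model} with $S=K_Y$ gives an $\omega$-model $\M$ of $\ACA$ that contains $Y$ and, for every $X\in\M$, a simulation of $K_Y$ in $T_X$.
But then $\M\models\eta_\varphi$, a contradiction.

The last assertion of the theorem follows from~(i) and~(ii).
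\end{proof}

The same argument gives the version with parameters indicated at the end of~\cite[Section~3]{Ich26}.
Let $\varphi$ have a free set variable $U$, into which any other parameters can be coded.
Use $U\oplus X$ for $X$ and $P\oplus U\oplus Y$ for $P\oplus Y$ as the arguments of the trees, add the conjunct $U\in\M$ to~\eqref{eq:search}, and apply Proposition~\ref{prop:model} to the set $U\oplus Y$.
This yields a $\Pi^1_2$-formula $\eta_\varphi(U)$ satisfying~(i) and~(ii) for all $U$, where the reflecting models are required to contain $U$.

\section{Concluding remarks}

When unfolded, the sentence of~\cite{Ich26} says that for every $X$, either the ordering attached to $X$ is ill-founded or one of the orderings searching for $\omega$-models is isomorphic to a proper initial segment of it.
Our sentence drops the first alternative and weakens the second to a simulation.
As a result we never have to ask whether an ordering looks well-founded inside a model.

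We used $\ATR$ only for the recursion in Proposition~\ref{prop:model}.
It cannot be replaced in~(ii) by $\ACAp$, or by $\ACA$ together with any $\Pi^1_2$-sentence true in the hyperarithmetical sets~\cite[Proposition~4.2]{Ich26}.
Our argument does not settle whether some other $\Pi^1_2$-sentence not implying $\ATR$ would suffice~\cite[Section~6]{Ich26}.

\section*{Use of AI}

The proof and the text of this note were produced by Claude, a language model developed by Anthropic.

\end{document}
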